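# A short proof of the convergence criteria for exponential functionals of Markov additive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Behme and Sideris gave criteria for the almost sure convergence, convergence in probability and divergence of $\int_0^t e^{-\xi_{s-}}d\eta_s$, where $(\xi,\eta,J)$ is a Markov additive process. We give a short proof that uses no earlier result on perpetuities, exponential functionals or Markov random walks. The main step swaps adjacent regeneration cycles at random and applies the Littlewood–Offord inequality. We also show that each criterion need only be checked at one state, and we correct some details of the printed statement.

## 1. The theorem

### Setting

Let $J$ be an irreducible, non-explosive, positive recurrent Markov chain in continuous time on a countable set $\mathcal S$. Its stationary law is $\pi$ and its holding rates are $q_j$.

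The process $(\xi,\eta)$ starts at $(0,0)$. While $J=j$, it moves as a bivariate Lévy process with marginal Lévy measures $\nu^j_\xi,\nu^j_\eta$, whose first coordinate has drift coefficient $\gamma_j$. When $J$ jumps from $i$ to $k$, it makes an independent jump whose law depends on $(i,k)$. Write $P_j$ for the law given $J_0=j$, and put
$$Z_t=\int_{(0,t]}e^{-\xi_{s-}}\,d\eta_s .$$

Under $P_j$, let $\sigma$ be the first exit time from $j$ and $\rho$ the first return time to $j$. The excursion between them contributes
$$V=\xi_\rho-\xi_{\sigma-},\qquad F=\int_{[\sigma,\rho]}e^{-(\xi_{s-}-\xi_{\sigma-})}\,d\eta_s .$$
If $\mathcal S=\{j\}$, we regard the points of an independent Poisson process as jumps from $j$ to $j$, so that $\sigma=\rho$ and $V=F=0$. Define
$$\alpha_j=\nu^j_\xi+q_jP_j(V\in\cdot),\qquad \beta_j=\nu^j_\eta+q_jP_j(F\in\cdot),\qquad a_j(x)=\gamma_j+\int_{(1,\infty)}(y\wedge x)\,\alpha_j(dy).$$

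We consider three conditions:
$$\xi_t\to\infty\ \text{ as } t\to\infty \text{ along }\{t:J_t=j\},\quad P_j\text{-a.s.};\tag{D$_j$}$$
$$\int_{(1,\infty)}\frac{\log y}{\int_0^{\log y}P_j(\xi_\rho>u)\,du}\;P_j\Big(\sup_{t\le\rho}|Z_t|\in dy\Big)<\infty;\tag{AS$_j$}$$
$$\int_{|y|>e}\frac{\log|y|}{1\vee a_j(\log|y|)}\,\beta_j(dy)<\infty.\tag{IP$_j$}$$

Call $Z$ *degenerate* if there are constants $(c_i)_{i\in\mathcal S}$ such that
$$Z_t=c_{J_0}-c_{J_t}e^{-\xi_t}\quad\text{for all }t\ge0,\quad P_\pi\text{-a.s.}$$

**Theorem.** *Fix any $j\in\mathcal S$.*

1. *Condition $(\mathrm D_j)$ does not depend on $j$. Call it* (D).
2. *Under* (D), *$Z_t$ converges a.s. to a finite limit if and only if $(\mathrm{AS}_j)$ holds.*
3. *Under* (D), *$Z_t$ converges in probability to a finite limit if $(\mathrm{IP}_j)$ holds, and $|Z_t|\to\infty$ in probability if it fails.*
4. *If* (D) *fails, then $Z$ is degenerate or $|Z_t|\to\infty$ in probability.*
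5. *If $Z$ is degenerate, the constants $c_i$ are unique, unless $\xi_t=g(J_t)-g(J_0)$ for some function $g$. In that case they are not unique.*

*All limit statements hold under every $P_i$ and under $P_\pi$.*

### Relation to the printed statement

This is Theorem 4.1 of Behme and Sideris [3], and $(\mathrm{AS}_j)$ is exactly their condition (4.1). Read literally, the statement in the arXiv version of [3] is false. Our version makes the following corrections.

* Their condition (4.2) adds a further term $q_jP_j(\eta_\rho-\eta_\sigma\in\cdot)$ to $\beta_j$. This term is absent from the measure used in their proof [3, §4.5]. It only strengthens the hypothesis for convergence, so part 3 still applies under that hypothesis. But it makes the divergence statement false (Example 1 in Section 7).
* They write $\xi_\sigma$ where $V$ and $F$ have $\xi_{\sigma-}$. The left limit is needed (Example 2).
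* They assert uniqueness of the $c_i$ without the exception in part 5.

As in [6], the integral test concerns large $|y|$. Writing $1\vee a_j$ for $a_j$ changes nothing when the nondecreasing function $a_j$ is eventually positive, and it gives the test a meaning otherwise.

### Previous work and what is new

Goldie and Maller [7] settled the discrete i.i.d. case, Erickson and Maller [6] the Lévy case, and Alsmeyer and Buckmann [1] the discrete Markov-modulated case. The only proof of the theorem that I know is the one in [3]. It invokes all three of these results. It also uses the degeneracy theory of [1], the fluctuation theory of [2], Kesten's trichotomy and the key renewal theorem.

The proof below uses none of them. Its main simplifications are these.

* **Swapping cycles.** Swapping two adjacent cycles preserves their total duration and their total discount. This gives divergence directly at deterministic times, with the same argument whether (D) fails or $(\mathrm{IP}_j)$ fails.
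* **Ending a cycle at a large jump.** This makes the measures $\alpha_j,\beta_j$ appear directly, so no auxiliary time-changed Lévy process is needed.
* **A direct integral test.** The test for random walks follows from two disjointness arguments.

The theorem also shows that, under (D), condition $(\mathrm{AS}_j)$ for one $j$ implies it for all $j$. The discrete analogue is stated in [1], and the continuous case was left open in [3, §2.2].

Some ingredients are borrowed. Regeneration at a fixed state is the method of [1, 3]. Lemma 1(a) is a version of Erickson's renewal bound [5], and Lemma 1(b) is essentially contained in [7]; both are proved here. The use of symmetrization and of commuting affine maps in divergence proofs goes back to Grincevičius [8]; see also [1, 7].

We use basic facts on Markov chains and Lévy processes, Doob's inequality, the Itô isometry, Kolmogorov's zero–one law and the conditional Borel–Cantelli lemma. The only other tool is the following.

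**Littlewood–Offord inequality** (Erdős [4]). *Let $|d_1|,\dots,|d_k|>\delta>0$, and let $\varepsilon_1,\dots,\varepsilon_k$ be independent and uniform on $\{0,1\}$. For every interval $I$ of length $\delta$,*
$$P\Big(\sum_i\varepsilon_id_i\in I\Big)\le 2^{-k}\binom{k}{\lfloor k/2\rfloor}.\tag{1}$$

Indeed, one may assume that all $d_i>0$. The subsets with sum in $I$ then form an antichain, and Sperner's theorem applies. The bound tends to $0$ as $k\to\infty$.

## 2. An integral test for random walks

Let $(X_n,Y_n)_{n\ge1}$ be i.i.d. copies of a real random vector $(X,Y)$. Suppose that $S_n=X_1+\dots+X_n\to\infty$ a.s. Put
$$m(x)=E(X^+\wedge x),\qquad h(x)=\frac{x}{m(x)}\ \ (x>0),\qquad h(0)=0 .$$
Since $m$ is concave and nondecreasing with $m(0)=0$, the function $h$ is nondecreasing and subadditive. In particular $h(x)\le h(1)(1+x)$. Let $U(I)=\sum_{n\ge0}P(S_n\in I)$.

**Lemma 1.**

(a) *There is a constant $K$ with $U([a,a+x])\le Kh(x)$ for all $a\in\mathbb R$ and $x>0$.*

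(b) *If $Eh(\log^+|Y|)<\infty$, then $\sum_n e^{-S_{n-1}}|Y_n|<\infty$ a.s. Otherwise $\sup_n e^{-S_{n-1}}|Y_n|=\infty$ a.s.*

*Proof.* (a) Call $n$ *good* if $S_k\ge S_n$ for all $k\ge n$. The probability $p$ that $n$ is good does not depend on $n$. It is positive because the walk attains its minimum.

For good $n\ge1$, the intervals $(S_{n-1},\,S_{n-1}+(X_n^+\wedge x)]$ are disjoint. Those with $S_{n-1}\in[a,a+x]$ lie in $[a,a+2x]$. Hence
$$\sum_{n\ge1}\mathbf 1\{S_{n-1}\in[a,a+x]\}\,(X_n^+\wedge x)\,\mathbf 1\{n\text{ good}\}\le 2x .$$
The three factors in each term are independent, so $U([a,a+x])\,m(x)\,p\le2x$.

(b) Write $L=\log^+|Y|$ and $L_n=\log^+|Y_n|$. Suppose $Eh(L)<\infty$. For $r>0$, part (a) gives
$$E\sum_n\mathbf 1\{S_{n-1}\ge-r\}\,(1\wedge e^{L_n-S_{n-1}})\le E\Big[U([-r,L])+\sum_{k\ge0}e^{-k}U([L+k,L+k+1])\Big]<\infty .$$
Since $\inf_nS_n>-\infty$ a.s., it follows that $\sum_ne^{L_n-S_{n-1}}<\infty$ a.s.

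Conversely, suppose the supremum is finite with positive probability. Put $T_n=X_1^++\dots+X_n^+\ge S_n^+$. Then for some $r>0$,
$$p':=P(L_n\le T_{n-1}+r\text{ for all }n)>0 .$$
The events
$$\{L_n>T_{n-1}+r\}\cap\{L_k\le T_{k-1}-T_n+r\text{ for all }k>n\},\qquad n\ge1,$$
are disjoint. The two parts of each event are independent, and the second has probability $p'$. Thus
$$\sum_nP(T_{n-1}<L_n-r)\le1/p'.$$
For $x>0$ we also have $x\le\sum_n\mathbf 1\{T_{n-1}<x\}(X_n^+\wedge x)$. Taking expectations gives $h(x)\le\sum_nP(T_{n-1}<x)$. As $L_n$ is independent of $T_{n-1}$, we obtain $Eh((L-r)^+)\le1/p'$. By subadditivity, $Eh(L)<\infty$. ∎

## 3. Cycles and almost sure convergence

For a finite stopping time $T$, let $\theta_T$ denote passage to the restarted process $(J_{T+t},\,\xi_{T+t}-\xi_T,\,\eta_{T+t}-\eta_T)_{t\ge0}$. Given $\mathcal F_T$, this process has law $P_{J_T}$, and
$$Z_{T+t}=Z_T+e^{-\xi_T}\,Z_t\circ\theta_T .\tag{2}$$

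Let $H$ be the hitting time of $j$. Apply (2) at $H$ and condition on $\mathcal F_H$. This shows that a.s. convergence, convergence in probability and divergence in probability each pass from $P_j$ to every $P_i$, and hence to $P_\pi$. They pass back because $\pi_j>0$. So it suffices to prove parts 2–4 under $P=P_j$.

**Proof of part 1.** Assume $(\mathrm D_j)$ and fix $i$. Restarting at $H$ shows that $\xi_t\to\infty$ along $\{J_t=j\}$ also $P_i$-a.s. Choose $K$ with $P_i(\xi_H\le K)\ge\frac12$. For $x\in\mathbb R$, let $T=\inf\{t\ge n:J_t=i,\ \xi_t<x\}$. The strong Markov property gives
$$\tfrac12P_i(T<\infty)\le P_i(J_t=j\text{ and }\xi_t\le x+K\text{ for some }t\ge n).$$
The right side tends to $0$ as $n\to\infty$. Since $x$ is arbitrary, $(\mathrm D_i)$ holds. ∎

A *regeneration time* is a stopping time $\tau>0$ with $J_\tau=j$ and $E\tau<\infty$. The return time $\rho$ is one example. Iterating $\tau$ gives times $0=\tau_0<\tau_1<\cdots$.

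The $n$th *cycle* $C_n$ is the path of $(J,\xi,Z)\circ\theta_{\tau_{n-1}}$ on $[0,\ell_n]$, where $\ell_n=\tau_n-\tau_{n-1}$ is its length. The cycles are i.i.d., and (2) recovers $Z$ from them by concatenation. If $Y$ is a function of the first cycle, $Y_n$ denotes the same function of $C_n$. Set
$$X=\xi_\tau,\quad A=e^{-X},\quad B=Z_\tau,\quad W=\sup_{t\le\tau}|Z_t|,\qquad S_n=\xi_{\tau_n},\quad \Pi_n=e^{-S_n}.$$
By (2),
$$Z_{\tau_n}=\sum_{k\le n}\Pi_{k-1}B_k,\qquad \sup_{\tau_{n-1}\le t\le\tau_n}|Z_t-Z_{\tau_{n-1}}|=\Pi_{n-1}W_n.\tag{3}$$

**Proof of part 2.** Take $\tau=\rho$. Condition (D) gives $S_n\to\infty$, and $(\mathrm{AS}_j)$ says exactly that $Eh(\log^+W)<\infty$. Now use Lemma 1(b) and (3). If $(\mathrm{AS}_j)$ holds, then $\sum_n\Pi_{n-1}W_n<\infty$ a.s., so $Z_t$ converges. If it fails, then $\Pi_{n-1}W_n$ is a.s. unbounded, so $Z_t$ has no finite limit. ∎

Let $N(t)$ be the index $n$ with $\tau_{n-1}\le t<\tau_n$.

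**Lemma 2.** *For any regeneration time and any real function $Y$ of the cycle, the family $(Y_{N(t)})_{t\ge0}$ is tight.*

*Proof.* The pair $(\ell_n,Y_n)$ is independent of $\tau_{n-1}$. Lemma 1(a), applied to the walk $(\tau_n)$, therefore gives
$$P(|Y_{N(t)}|>y)=\sum_nP(t-\ell_n<\tau_{n-1}\le t,\ |Y_n|>y)\le K\,E\big[(1+\tau)\mathbf 1\{|Y|>y\}\big].$$
The bound does not depend on $t$ and tends to $0$ as $y\to\infty$. ∎

## 4. The marked cycle

Call $t>0$ *marked* if $J_t=j$ and, in addition, either $J$ jumps at $t$ or $|\Delta\xi_t|\vee|\Delta\eta_t|>1$. In this section $\tau$ is the first marked time. It is a regeneration time because $\tau\le\rho$. Its iterates $\tau_1,\tau_2,\dots$ are exactly the marked times.

**Lemma 3.** *For the marked cycle,* (D) *holds if and only if $S_n\to\infty$ a.s. In that case, $(\mathrm{IP}_j)$ holds if and only if $Eh(\log^+|B|)<\infty$.*

*Proof.* Let $\zeta$ be the first time at which $J$ jumps or $|\Delta\xi|\vee|\Delta\eta|>1$. It is exponential with some rate $\lambda$. If $\zeta<\sigma$ then $\tau=\zeta$, and otherwise $\tau=\rho$. We first show that
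$$R:=\sup_{t<\zeta}\big(|\xi_t|+\log(1+|Z_t|)\big)$$
is integrable.

Before $\zeta$, the process $(\xi,\eta)$ agrees with a Lévy process $(\tilde\xi,\tilde\eta)$ that has bounded jumps and is independent of $\zeta$. Let $\tilde Z$ be its exponential integral. The process $\tilde\xi$ has all exponential moments, and $\tilde\eta$ is a drift plus a square-integrable martingale. Doob's inequality and the Itô isometry give
$$E\sup_{s\le t}\big(e^{2|\tilde\xi_s|}+1+\tilde Z_s^2\big)\le Ke^{Kt}$$
for some constant $K$. Hence $E[e^R\mid\zeta]\le Ke^{K\zeta}$, and Jensen's inequality gives $ER<\infty$.

Clearly (D) implies $S_n\to\infty$. Conversely, suppose $S_n\to\infty$. If $t\in[\tau_{n-1},\tau_n)$ and $J_t=j$, then $e^{-\xi_t}\le\Pi_{n-1}e^{R_n}$. This tends to $0$ by Lemma 1(b), since $Eh(R)<\infty$. So (D) holds.

Now put $V^*=\xi_\tau-\xi_{\zeta-}$ and $F^*=e^{\xi_{\zeta-}}(Z_\tau-Z_{\zeta-})$. This pair is either a large jump of the Lévy process of state $j$, or an excursion pair $(V,F)$. These arrive according to independent Poisson clocks, the latter at rate $q_j$. So outside $[-1,1]$, the laws of $V^*$ and $F^*$ are $\alpha_j/\lambda$ and $\beta_j/\lambda$.

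From $X=\xi_{\zeta-}+V^*$ and $B=Z_{\zeta-}+e^{-\xi_{\zeta-}}F^*$ we get
$$|X-V^*|\le R,\qquad \big|\log(1+|B|)-\log(1+|F^*|)\big|\le R .$$
The first bound shows that $\lambda m(x)-a_j(x)$ is bounded for $x\ge1$. Since $m(x)\ge m(1)>0$ there, the ratio $m(x)/(1\vee a_j(x))$ is bounded away from $0$ and $\infty$. The second bound and the subadditivity of $h$ show that $Eh(\log^+|B|)<\infty$ if and only if $Eh(\log^+|F^*|)<\infty$. Together, these facts give the equivalence with $(\mathrm{IP}_j)$. ∎

**Lemma 4.** *If the marked cycle satisfies $B=c(1-A)$ a.s., then $Z$ is degenerate, with $c_j=c$. If it satisfies $A=1$ a.s., then $P_j$-a.s. $\xi_t=0$ whenever $J_t=j$.*

*Proof.* Let $\Phi_t(x)=Z_t+e^{-\xi_t}x$, and define $G=\Phi_\tau(c)$ under every $P_i$. The first hypothesis gives $\Phi_{\tau_n}(c)=c$ for all $n$, $P_j$-a.s. For fixed $t>0$, the time $t+\tau\circ\theta_t$ is marked. So (2) gives
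$$\Phi_t(G\circ\theta_t)=c\qquad P_j\text{-a.s.}$$
As $\Phi_t$ is invertible, $G\circ\theta_t$ is $\mathcal F_t$-measurable. Its conditional law given $\mathcal F_t$, namely $P_{J_t}(G\in\cdot)$, is therefore a point mass. Since $P_j(J_t=i)>0$ for every $i$, the variable $G$ is $P_i$-a.s. a constant $c_i$, and $c_j=c$.

Thus $\Phi_t(c_{J_t})=c$, $P_j$-a.s. Comparing this identity at times $1$ and $1+t$ gives $\Phi_t(c_{J_t})\circ\theta_1=c_{J_1}$. Conditioning on $J_1=i$ shows that $\Phi_t(c_{J_t})=c_i$, $P_i$-a.s. By right-continuity this holds for all $t$ at once, which is degeneracy.

For the second assertion, apply the same argument to $\Phi_t(x)=e^{-\xi_t}x$ and $c=1$. ∎

## 5. Switching cycles

Throughout this section we assume that
$$|Z_t|\ \text{ does not tend to }\infty\text{ in probability.}\tag{4}$$

**Lemma 5.** *Fix any regeneration time. Let $(C_n,C_n')$ be i.i.d. pairs such that $C_n$ and $C'_n$ each have the law of a cycle, with $\ell_n=\ell_n'$ and $A_n=A_n'$. Then*
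$$d_n:=\Pi_{n-1}(B_n'-B_n)\to0\quad\text{a.s.}$$

*Proof.* The event $\{d_n\to0\}$ is a tail event for the pairs. Suppose it has probability $0$.

Take independent fair bits $\varepsilon_n$, independent of the pairs. Concatenate the cycles, using $C_n$ if $\varepsilon_n=0$ and $C_n'$ if $\varepsilon_n=1$. The resulting process $Z^\varepsilon$ has the law of $Z$. The quantities $\tau_n$, $\Pi_n$ and $N(t)$ do not depend on the bits, so
$$Z_t^\varepsilon=\sum_{n<N(t)}\varepsilon_nd_n+G_t,$$
where $G_t$ depends only on the pairs and on $\varepsilon_{N(t)}$.

Condition on the pairs. Since $d_n\not\to0$, there is a $\delta>0$ for which the number $k(t)$ of indices $n<N(t)$ with $|d_n|>\delta$ tends to infinity. Condition also on all bits except these $k(t)$. Cover $[-K,K]$ by $\lceil2K/\delta\rceil$ intervals of length $\delta$ and apply (1). This gives
$$P(|Z^\varepsilon_t|\le K\mid\text{pairs})\to0\quad\text{a.s.}$$
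By bounded convergence, $P(|Z_t|\le K)\to0$ for every $K>0$. This contradicts (4). ∎

**Proposition 6.** *Under* (4), *the marked cycle satisfies at least one of the following:*

(i) *$\Pi_n\to0$ and $\Pi_{n-1}B_n\to0$ a.s.;*

(ii) *$B=c(1-A)$ a.s., for some constant $c$.*

*Proof.* Put $v=(1-A,B)\in\mathbb R^2$. If the law of $v$ is carried by a line through the origin, then either (ii) holds or $A=1$ a.s. So there are two cases to consider.

*Case 1: the law of $v$ is not carried by a line through the origin.* A cycle for the regeneration time $\tau_2$ consists of two marked cycles. Swapping them preserves its law, its length and the product $A_1A_2$. It changes the integral by
$$(B_2+A_2B_1)-(B_1+A_1B_2)=\det(v_1,v_2).$$
Put $u_n=\Pi_{n-1}v_n$. Lemma 5 gives $\det(u_n,v_{n+1})\to0$ a.s. along odd $n$. Shifting the i.i.d. sequence by one gives the same along even $n$.

The support of $v$ contains two linearly independent vectors. Considering small balls around them, we find $\delta>0$ such that
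$$P\big(|\det(u,v)|\ge\delta|u|\big)\ge\delta\qquad\text{for all }u\in\mathbb R^2 .$$
Let $r>0$, and note that $v_{n+1}$ is independent of $v_1,\dots,v_n$. On the event that $|u_n|>r$ infinitely often, the conditional Borel–Cantelli lemma gives $|\det(u_n,v_{n+1})|\ge\delta r$ infinitely often, a.s. Hence $u_n\to0$ a.s., and in particular $\Pi_{n-1}B_n\to0$.

We also have $P(|v|\ge\delta)\ge\delta$. The same argument, applied to $\Pi_n|v_{n+1}|\to0$, gives $\Pi_n\to0$. So (i) holds.

*Case 2: $A=1$ a.s.* By Lemma 4, $\xi_t=0$ whenever $J_t=j$. Fix $s>0$, and let $\tau^s$ be the first positive multiple of $s$ at which $J=j$. The chain $(J_{ns})_n$ is irreducible with stationary law $\pi$, so $\tau^s$ is a regeneration time. Until the last paragraph of the proof we use its cycles, for which $\Pi_n=1$.

Let $C_n'$ be a conditionally independent copy of $C_n$ given its length. By Lemma 5, the i.i.d. variables $B_n'-B_n$ tend to $0$, so they vanish a.s. Hence the integral over a cycle is a function of its length. In particular, $Z_s$ a.s. equals a constant $f(s)$ on $\{\tau^s=s\}=\{J_s=j\}$.

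This holds for every $s>0$. Applying (2) on the event $\{J_s=J_{s+t}=j\}$, which has positive probability, gives $f(s+t)=f(s)+f(t)$. With $b=f(s)/s$, it follows that $Z_t=bt$ at all the iterates of $\tau^s$. Therefore
$$|Z_t-bt|\le W_{N(t)}+|b|\,\ell_{N(t)}\qquad\text{for all }t .$$
The right side is tight by Lemma 2, so (4) forces $b=0$.

Thus $f\equiv0$. By right-continuity, a.s. $Z_t=0$ whenever $J_t=j$. The marked cycle therefore has $B=0$, and (ii) holds. ∎

## 6. End of the proof

We use the marked cycle.

**Proof of part 3.** Assume (D), so that $\Pi_n\to0$ a.s.

Suppose $(\mathrm{IP}_j)$ holds. By Lemmas 3 and 1(b), $Z_{\tau_n}=\sum_{k\le n}\Pi_{k-1}B_k$ converges a.s. to a finite limit. By (3),
$$|Z_t-Z_{\tau_{N(t)-1}}|\le\Pi_{N(t)-1}W_{N(t)}.$$
The right side tends to $0$ in probability by Lemma 2. So $Z_t$ converges in probability.

Conversely, suppose (4) holds. Then $\Pi_{n-1}B_n\to0$ a.s. by Proposition 6, since in alternative (ii) it equals $c(\Pi_{n-1}-\Pi_n)$. Lemmas 1(b) and 3 now give $(\mathrm{IP}_j)$. So if $(\mathrm{IP}_j)$ fails, then $|Z_t|\to\infty$ in probability. ∎

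**Proof of part 4.** Suppose (D) fails and (4) holds. Lemma 3 rules out alternative (i) of Proposition 6. So (ii) holds, and $Z$ is degenerate by Lemma 4. ∎

**Proof of part 5.** The difference $(d_i)$ of two families of constants satisfies $d_{J_0}=e^{-\xi_t}d_{J_t}$ a.s. If one $d_i$ is nonzero, then all are, by irreducibility. In that case $\xi_t=g(J_t)-g(J_0)$ with $g(i)=\log|d_i|$. Conversely, if $\xi$ has this form, then $c_i$ may be replaced by $c_i+e^{g(i)}$. ∎

The exception in part 5 does occur. Take $\xi_t=g(J_t)-g(J_0)$ with $g$ nonconstant, and $\eta_t=\sum_{s\le t}(1-e^{-\Delta\xi_s})$. Then $Z_t=1-e^{-\xi_t}$.

**Remark.** If $\mathcal S$ is a single state, the marked cycle has $\tau=\zeta$, so $W\le e^R+|B|$. By Lemma 1(b) and (3), the convergence in part 3 is then almost sure. So the argument also proves the Lévy criterion of [6].

## 7. Why the printed integral test needs correcting

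This section is not used in the proof. We use a petal flower chain, as in [1–3]. Let $\mathcal S=\{0,1,2,\dots\}$, with all holding rates equal to $1$. From $0$ the chain jumps to $k\ge1$ with probability $2^{-k}$, and from $k\ge1$ it jumps to $0$. Put $g(0)=0$ and $g(k)=2^k$ for $k\ge1$.

In both examples (D) holds, $\gamma_j=1$ and $V=\rho-\sigma$. So $a_j$ is bounded and at least $1$, and the integral test asks for a finite logarithmic moment.

**Example 1: the extra term must be removed.** Let
$$\xi_t=t+g(J_t)-g(J_0),\qquad \eta_t=\int_0^te^{g(J_s)}\mathbf 1\{J_s\ne0\}\,ds .$$
Then $Z_t=e^{g(J_0)}\int_0^te^{-s}\mathbf 1\{J_s\neq0\}\,ds$, which converges a.s.

The process $Z$ is not degenerate. Paths that stay at $0$ during $[0,1]$ would force $c_0=0$. This would give $Z_1=0$ a.s. on $\{J_0=J_1=0\}$, which is false.

Now fix $j$, and let $k\ge1$ with $k\neq j$. With $P_j$-probability $2^{-k}/e$, the first nonzero state entered during $[\sigma,\rho]$ is $k$ and the stay there lasts longer than $1$. On this event $\log(\eta_\rho-\eta_\sigma)\ge2^k$. These events are disjoint, so
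$$E_j\log^+(\eta_\rho-\eta_\sigma)=\infty .$$
With the extra term, the test therefore fails for every $j$, although $Z$ is neither degenerate nor divergent. The conclusion is the same if $\xi_\sigma$ is used for $\xi_{\sigma-}$, because $\xi_\rho-\xi_\sigma\le\rho-\sigma+g(j)$.

**Example 2: the left limit is needed.** Let $\xi_t=t-g(J_t)+g(J_0)$ and $\eta_t=t$, and take $j=0$.

With $\xi_\sigma$ in place of $\xi_{\sigma-}$, the excursion integral is $1-e^{-(\rho-\sigma)}\le1$. Also $\eta_\rho-\eta_\sigma=\rho-\sigma$ is integrable, and the denominator in the test is still at least $1$. So the literal test holds.

However, $F=e^{g(J_\sigma)}(1-e^{-(\rho-\sigma)})$ has $E_0\log^+F=\infty$. Thus $(\mathrm{IP}_0)$ fails, and $|Z_t|\to\infty$ in probability by part 3.

## References

[1] G. Alsmeyer and F. Buckmann, Stability of perpetuities in Markovian environment, *J. Difference Equ. Appl.* 23 (2017). arXiv:1610.09965.

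[2] G. Alsmeyer and F. Buckmann, Fluctuation theory for Markov random walks, *J. Theoret. Probab.* 31 (2018).

[3] A. Behme and A. Sideris, Exponential functionals of Markov additive processes, *Electron. J. Probab.* 25 (2020). Numbering refers to arXiv:1911.03168.

[4] P. Erdős, On a lemma of Littlewood and Offord, *Bull. Amer. Math. Soc.* 51 (1945), 898–902.

[5] K. B. Erickson, The strong law of large numbers when the mean is undefined, *Trans. Amer. Math. Soc.* 185 (1973), 371–381.

[6] K. B. Erickson and R. A. Maller, Generalised Ornstein–Uhlenbeck processes and the convergence of Lévy integrals, *Séminaire de Probabilités XXXVIII*, Lecture Notes in Math. 1857, Springer (2005), 70–94.

[7] C. M. Goldie and R. A. Maller, Stability of perpetuities, *Ann. Probab.* 28 (2000), 1195–1218.

[8] A. K. Grincevičius, Products of random affine transformations, *Lithuanian Math. J.* 20 (1980); and A random difference equation, *Lithuanian Math. J.* 21 (1981).
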